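\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\D{{\mathbb D}}
\newcommand\supp{\operatorname{supp}}
\newcommand\ord{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}
\title{Finiteness of three-term identities between infinite products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11P84, 11D61; Secondary 30B10, 30D35}
\keywords{Infinite products, unit equation, partition identities, modular function $\lambda$}

\begin{abstract}
For infinite products $\prod(1-q^n)^{e_n}$ with arbitrary integer exponents which converge in the unit disc, we prove that all non-trivial three-term linear identities are monomial specializations of finitely many identities in several variables. No periodicity or modularity is assumed. It follows that there are only finitely many shiftless partition identities up to dilation.
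\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a complex variable, $|q|<1$. By a \emph{product} we mean a function
$$
U=\prod_{n\ge1}(1-q^n)^{e_n},\qquad e_n\in\Z,\qquad \sum_{n\ge 1}|e_n|r^n<\infty\quad\text{for } 0<r<1.
$$
It is \emph{finite} if only finitely many $e_n$ are non-zero. A \emph{three-term identity} is a relation $\sum_{i=1}^3c_iq^{a_i}U_i=0$ between products, where $c_i\in\Q^\times$ and $a_i\in\Z$. After division by a suitable term it becomes
\begin{equation}\label{one}
cq^aU+c'V=1,
\end{equation}
where either $a\ge1$, $c\in\Z\setminus\{0\}$ and $c'=1$ (\emph{type I}), or $a=0$, $0<c\le1/2$ and $c'=1-c$ (\emph{type II}). It is \emph{trivial} if $U=V=1$. Thus (\ref{one}) is the unit equation in the ring of integer Laurent series which converge for $0<|q|<1$.

If $U$ and $V$ are required to be modular units of a fixed level, then there are finitely many non-trivial solutions, by the theory of the unit equation over function fields \cite{Mason}. That theory does not apply to arbitrary products, which form a group of uncountable rank. Moreover, plain finiteness is false. Weierstrass's identity
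$$
\theta(xy,x/y,uv,u/v)-\theta(xv,x/v,uy,u/y)=(u/y)\,\theta(yv,y/v,xu,x/u)
$$
between products of theta functions, see \cite{Ko}, gives infinitely many different solutions when its variables and its nome are replaced by powers of $q$. So one has to count families of solutions.

We call \emph{monoid} a finitely generated submonoid $M$ of a free abelian group which has a \emph{weight}, that is, a homomorphism $\varphi:M\to\Z$ positive on $M\setminus\{0\}$. A \emph{product on $M$} is a series $\prod_{\gamma\in M\setminus\{0\}}(1-x^\gamma)^{e_\gamma}$ with $e_\gamma\in\Z$ and $\sum|e_\gamma|r^{\varphi(\gamma)}<\infty$ for $0<r<1$; this condition does not depend on $\varphi$. An \emph{identity on $M$} is a relation
\begin{equation}\label{many}
cx^\alpha U+c'V=1
\end{equation}
between products on $M$, where $c,c'$ are as above, $\alpha\in M$, and $\alpha=0$ exactly in type II. For every weight $\varphi$ the substitution $x^\gamma\mapsto q^{\varphi(\gamma)}$ turns (\ref{many}) into an identity (\ref{one}), which we call a \emph{specialization}.

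Our method is to lift a solution to the covering of $\C\setminus\{0,1\}$ by the disc or the punctured disc, and to play the boundedness of the lift against the integrality of the coefficients. It gives the following general theorem.

\begin{theorem}\label{main1}
There is a finite set of identities {\rm(\ref{many})} such that every non-trivial identity {\rm(\ref{one})} is a specialization of one of them. Those of type I are defined on monoids with at most $256$ generators.
\end{theorem}

In particular there are only countably many three-term identities. We have not found even this statement in the literature. The proof also shows that an identity between infinite products is determined by finitely many of its exponents.

\begin{theorem}\label{main2}
Assume that the products in {\rm(\ref{one})} are not both finite. Then there is an integer $n$ such that no other identity $cq^a\tilde U+c'\tilde V=1$ satisfies $\tilde U\equiv U \bmod q^n$.
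\end{theorem}

One source of interest in (\ref{one}) is the theory of partitions. Let $p(S,n)$ be the number of partitions of $n$ into parts from a set $S$ of positive integers. Andrews \cite{An} found two pairs of sets with $p(S,n)=p(T,n-1)$ for all $n\ge1$, and asked for others. While studying this question Garvan \cite{Ga} discovered the \emph{shiftless identities}
\begin{equation}\label{shiftless}
p(S,n)=p(T,n)\quad\text{for all } n\ne a,\qquad S\ne T.
\end{equation}
Both kinds are three-term identities. Garvan and Yesilyurt \cite{GY} proved many more of them, all with periodic $S$ and $T$, and observed that their direct construction from theta functions works only for bounded moduli. We obtain finiteness for arbitrary sets of parts.

\begin{theorem}\label{main3}
There are only finitely many triples $(S,T,a)$ which satisfy {\rm(\ref{shiftless})} and $\gcd(S\cup T)=1$.
\end{theorem}

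The proofs use compactness. They do not produce the finite sets in Theorems \ref{main1} and \ref{main3}, and they do not show that the identities are theta function identities.

Several ingredients are classical. The lifting through the modular function $\lambda$ goes back to Hurwitz, see \cite{Ne}; the interplay between the constant $\lambda'(0)=16$ and integer coefficients is also central to the work of Calegari, Dimitrov and Tang \cite{CDT}. Our use of Hankel determinants follows Salem \cite{Sa} and Cantor \cite{Ca}. The idea of detecting limit points of a set of bounded functions with arithmetic coefficients by the integral of $\log(1-|W|^2)$ comes from the theory of Pisot numbers, see Boyd \cite{Bo1,Bo2}.

\section{Notations and conventions}\label{not}

We denote by $\D$ the open unit disc. Haar measures have mass $1$. The letter $C$ stands for a positive integer which may change from line to line; it never depends on the point at which a function is evaluated, nor on the index $\nu$ of Section \ref{limits}.

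Let $\Gamma$ be a totally ordered abelian group. A \emph{Hahn series} is a formal sum $\sum u_\gamma x^\gamma$ with complex coefficients whose support is a well-ordered subset of $\Gamma_{\ge0}$. By Neumann's lemma \cite{Neu}, the finite sums of elements of such a subset form a well-ordered set, and Hahn series without constant term can be substituted into formal power series. We write $A\equiv A'\bmod x^\gamma$ if the coefficients of $A$ and $A'$ agree below $\gamma$. Every finitely generated submonoid of $\Gamma_{\ge0}$ is a monoid in our sense, because it spans a pointed rational cone. A non-zero element of a monoid is \emph{indecomposable} if it is not a sum of two non-zero elements.

A formal sum $\sum w_\gamma x^\gamma$ is \emph{contractive} if it is the Fourier series of a function of modulus at most $1$ on the compact dual of $\Gamma$. Then $\sum|w_\gamma|^2\le1$, and the restriction of the sum to any subgroup is contractive.

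For a monoid $M$, let $L$ be the group that it generates and $\T$ the dual torus. Put
$$
\Omega=\{x\in\operatorname{Hom}(L,\C^\times): |x^\gamma|<1\text{ for all }\gamma\in M\setminus\{0\}\}.
$$
The points $\chi q^\varphi$, where $\chi\in\T$, $0<|q|<1$ and $\varphi$ is a weight, are dense in $\Omega$. A series $A\in\C[[M]]$ is \emph{holomorphic} if it converges absolutely on $\Omega$. By Cauchy's inequality this holds as soon as $A(\chi q^\varphi)$, for one weight $\varphi$, is the expansion of a continuous function on $\T\times\D$ which is holomorphic in $q$. The series $A$ is contractive if and only if it is holomorphic and $|A|\le1$ on $\Omega$; this follows by taking Poisson integrals along the circles $\chi e^{i\theta\varphi}$, and weak limits for the converse.

Every $U\in\Z[[M]]$ with constant term $1$ has a unique formal expansion $\prod(1-x^\gamma)^{e_\gamma}$ with $e_\gamma\in\Z$. If $\log U=\sum\ell_\gamma x^\gamma$, then
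\begin{equation}\label{mobius}
\ell_\gamma=-\sum_{k\delta=\gamma}\frac{e_\delta}{k},\qquad
e_\gamma=-\sum_{k\delta=\gamma}\frac{\mu(k)\ell_\delta}{k}.
\end{equation}
Hence $U$ is a product on $M$ if and only if it is holomorphic and has no zero on $\Omega$.

A \emph{grading} is a homomorphism $\psi:M\to\Z_{\ge0}$. The \emph{layer} $A_{[n]}$ of a series $A$ is the sum of its terms with $\psi(\gamma)=n$. A \emph{polynomial} is a series with finite support.

\section{Preparations}

\subsection{Lifting an identity}
We fix the type and the constant $c$. In type I let
$$
\Phi(Q)=\lambda(Q)=16Q\prod_{n\ge1}\Bigl(\frac{1+Q^{2n}}{1+Q^{2n-1}}\Bigr)^8=\sum_{j\ge1}\lambda_jQ^j,
$$
which restricts to a covering map $\D\setminus\{0\}\to\C\setminus\{0,1\}$. In type II let $\Phi:\D\to\C\setminus\{0,1\}$ be a universal covering map with $\Phi(0)=c$. In both cases let $\Lambda$ be the local inverse of $\Phi$ with $\Lambda(\Phi(0))=0$. Put
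$$
\Theta(w,u)=\Lambda(cwu)/w\quad\text{in type I},\qquad \Theta(w,u)=\Lambda(cu)\quad\text{in type II}.
$$
This is a power series in $w$ and $u-1$. The coefficient of $u-1$ is $\kappa=c/\Phi'(0)$. The constant term is $\kappa=c/16$ in type I, and $0$ in type II.

To a relation (\ref{many}) we attach the series
$$
f=cx^\alpha U,\qquad W=\Theta(x^\alpha,U),\qquad Q=x^\alpha W,
$$
so that $f=\Phi(Q)$. These letters carry the same subscripts as $U$. In type I we have
\begin{equation}\label{UW}
cU=\sum_{j\ge1}\lambda_jx^{(j-1)\alpha}W^j.
\end{equation}

\begin{lemma}\label{lift}
Let $U,V\in\Z[[M]]$ have constant term $1$ and satisfy {\rm(\ref{many})}. They are products if and only if $W$ is contractive and, in type I, has no zero on $\Omega$.
\end{lemma}
\begin{proof}
Suppose that they are products. Then $q\mapsto f(\chi q^\varphi)$ lifts through $\Phi$ to a map $\D\to\D$ with Taylor series $Q(\chi q^\varphi)$. In type I this is because the lift is single-valued near $0$ and a small circle generates the fundamental group of $\D\setminus\{0\}$; the lift then vanishes only at $0$. Schwarz's lemma gives $|W(\chi q^\varphi)|\le1$, so $W$ is contractive. In type I the relation $f=\lambda(x^\alpha W)$ shows that $W$ has no zero on $\Omega$.

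Conversely, if $W$ is as stated, then $Q$ maps $\Omega$ into $\D$, and into $\D\setminus\{0\}$ in type I. So $f=\Phi(Q)$ is holomorphic and omits $0$ and $1$ on $\Omega$.
\end{proof}

We will use Schottky's theorem in the form given by Ahlfors \cite{Ah}: if $g$ is holomorphic on $\D$ and omits $0$ and $1$, then
$$
\log|g(z)|\le\frac{1+|z|}{1-|z|}\bigl(7+\log^+|g(0)|\bigr).
$$

\begin{lemma}\label{constants}
Only finitely many $c$ occur in non-trivial identities {\rm(\ref{one})}.
\end{lemma}
\begin{proof}
In type I we have $|c|=16|W(0)|\le16$. In type II write $c=c_1/c_3$ and $c'=c_2/c_3$ in lowest terms. Then $c_1(U-1)=-c_2(V-1)$, so
\begin{equation}\label{cong}
U\equiv1\pmod{c_2}.
\end{equation}
The first non-zero coefficient of $W$ is therefore a non-zero integer multiple of $\kappa c_2$, and $c_2\le|\Phi'(0)|/c$. By Schottky's theorem $\log|\Phi(z)|\le21$ for $|z|\le1/2$. Carath\'eodory's inequality for $\log\Phi$ gives $|\Phi'(0)|/c\le4(21+\log(1/c))$. Since $1/c\le c_3\le2c_2$, both $c_2$ and $c_3$ are bounded.
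\end{proof}

\begin{lemma}\label{gen}
Let $U$ be a Hahn series with integer coefficients and constant term $1$. Let $\alpha>0$ in type I and $\alpha=0$ in type II, and assume that $\Theta(x^\alpha,U)$ is contractive. Then the submonoid generated by $\alpha$ and $\supp U$ is finitely generated. It has at most $1+|\kappa|^{-2}$ indecomposable elements, and at most $256$ in type I. If instead $\Theta(0,U)$ is contractive, the same holds for the submonoid generated by $\supp U$.
\end{lemma}
\begin{proof}
The submonoid is well-ordered, so its indecomposable elements generate it. If $\gamma\ne\alpha$ is one of them, then $\gamma\in\supp U$, and the coefficient of $x^\gamma$ in $\Theta(x^\alpha,U)$ is $\kappa$ times that in $U$. It has modulus at least $|\kappa|$. The squares of the moduli of all coefficients have sum at most $1$. In type I the constant term contributes $\kappa^2$ as well, and $|\kappa|\ge1/16$. The last assertion is proved in the same way.
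\end{proof}

\begin{lemma}\label{Phi}
For $z\in\D$ and $j\ge0$ we have
\begin{align}
|\Phi^{(j)}(z)|&\le C_j\,(1+|\Phi(z)|^2)(1-|z|)^{-j},\label{upper}\\
|\Phi'(z)|&\ge\min\{|\Phi(z)|,|1-\Phi(z)|\}\,(1-|z|^2)^{-1}.\label{lower}
\end{align}
\end{lemma}
\begin{proof}
The first bound is clear for $|z|\le1/2$. Otherwise $\Phi$ omits $0$ and $1$ on the disc with centre $z$ and radius $1-|z|$. On the concentric disc of one third of that radius, Schottky's theorem gives $|\Phi|\le e^{14}(1+|\Phi(z)|^2)$, and we apply Cauchy's inequality.

The local inverse $\Lambda_z$ of $\Phi$ which takes $\Phi(z)$ to $z$ extends to the disc with centre $\Phi(z)$ and radius $\min\{|\Phi(z)|,|1-\Phi(z)|\}$, and maps it into $\D$. The second bound is the Schwarz--Pick inequality for $\Lambda_z$.
\end{proof}

\subsection{Identities between finite products}
Let $M_0$ be a monoid and $P$ a finite product of binomials $1-x^\gamma$ with $\gamma\in M_0\setminus\{0\}$. We call $E\in\C[[M_0]]$ \emph{tame} if some $P^CE$ is holomorphic and extends continuously to $\Omega\cup\T$. Tame series form a ring containing $1/P$. A holomorphic series $E$ is tame if $|E|\le C|P|^{-C}$ on $\Omega$ and $E$ extends continuously to the points of $\T$ where $P\ne0$.

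In what follows $m$ denotes any positive integer in type I, and $m=1$ in type II. In type I we fix an $m$-th root of $\kappa$, which determines the power series $\Theta^{1/m}$.

\begin{lemma}\label{tame}
Let $cx^\alpha U_0+c'V_0=1$ be an identity between finite products on $M_0$, and let $P$ be the product of the binomials which occur in it.
\begin{enumerate}
\item[(a)] We have $1-|Q_0|\ge C^{-1}|P|^C$ on $\Omega$.
\item[(b)] The coefficients of $\Theta(x^\alpha,U_0(1+h))^{1/m}$, as a power series in $h$, are tame.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $x\in\Omega$ satisfy $|Q_0(x)|>1/2$. Write $x=\chi e^{-\varphi}$ with $\chi\in\T$ and $\varphi$ real. Follow the path $\chi e^{-s\varphi}$, $s\ge1$, until $|Q_0|$ first equals $1/2$. By (\ref{lower}),
$$
\frac12\log\frac1{1-|Q_0(x)|}-C\le\int\frac{|dQ_0|}{1-|Q_0|^2}\le\int|d\log f_0|+\int|d\log(1-f_0)|.
$$
On this path the monomial with exponent $\alpha$ has modulus at least $|Q_0|\ge1/2$, so it contributes at most $\log2$ to the right-hand side. For $|y|<1$ and $0\le t\le1$ we have $|1-ty|\ge\max\{1-t,|1-y|/2\}$. Hence a binomial contributes at most
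$$
\int_0^1\frac{dt}{|1-tx^\gamma|}\le1+\log\frac2{|1-x^\gamma|}\le C-\log|P(x)|.
$$

(b) We treat type I first. The function $G(z,h)=\Lambda_z(\Phi(z)(1+h))/z$ is holomorphic near $\D\times\{0\}$, and $G(z,0)=1$. Write $G^{1/m}=\sum_jG_j(z)h^j$. The coefficients in question are $W_0^{1/m}G_j(Q_0)$. Each $G_j$ is holomorphic on $\D$, hence bounded for $|z|\le1/2$. For $|z|>1/2$ the function $G(z,\cdot)$ has no zero and is bounded by $2$ on the disc
$$
|h|<\delta(z)=\min\{1,|1-\Phi(z)|/|\Phi(z)|\},
$$
so $|G_j(z)|\le2\delta(z)^{-j}$. Since $\delta(Q_0)\ge C^{-1}|P|^C$, each coefficient is bounded by some $C|P|^{-C}$. In type II the coefficient of $h^j$ in $\Lambda_z(\Phi(z)(1+h))$ is bounded by $\delta(z)^{-j}$ directly.

Finally let $\chi\in\T$ with $P(\chi)\ne0$. Near $\chi$ the function $f_0$ is holomorphic and omits $0$ and $1$, and $\chi$ has arbitrarily small neighbourhoods whose intersection with $\Omega$ is connected. There $Q_0$ is the composite of $f_0$ with one local inverse of $\Phi$. So $Q_0$ and all the coefficients extend holomorphically to $\chi$.
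\end{proof}

\subsection{Criteria for a product to be finite}
For $g=\sum g_nt^n$ put $H_n(g)=\det(g_{i+j-1})_{1\le i,j\le n}$. By Kronecker's criterion, if $H_n(g)=0$ for all $n>d$, then $g$ is rational of degree at most $d$. The next lemma is essentially due to Cantor \cite{Ca}. We give the proof because we need the uniform bound.

\begin{lemma}\label{hankel}
Let $g$ be holomorphic on $\D$, and let the means of $\log^+|g|$ on the circles $|t|=r$ be at most $\tau$. Then $|H_n(g)|^{1/n}\le2e^{2\tau}$ for all $n$, and $|H_n(g)|^{1/n}\to0$.
\end{lemma}
\begin{proof}
The least harmonic majorant of $\log^+|g|$ gives $g=A/B$ with $A,B$ holomorphic, $|A|,|B|\le1$ and $|B(0)|\ge e^{-\tau}$. The number $H_n(g)$ is the $n$-th leading minor of the coefficient matrix of $(g(s)-g(t))/(s-t)$. Multiplication by $B(s)B(t)$ multiplies this minor by $B(0)^{2n}$, and yields
$$
B(t)\frac{A(s)-A(t)}{s-t}-A(t)\frac{B(s)-B(t)}{s-t}.
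$$
Here the coefficient of $s^i$ has $H^2$-norm at most
$$
\varepsilon_i=\Bigl(\sum_{k>i}|A_k|^2\Bigr)^{1/2}+\Bigl(\sum_{k>i}|B_k|^2\Bigr)^{1/2}.
$$
Hadamard's inequality gives $|H_n(g)|\le e^{2n\tau}\varepsilon_0\cdots\varepsilon_{n-1}$, where $\varepsilon_i\le2$ and $\varepsilon_i\to0$.
\end{proof}

\begin{lemma}\label{rational}
Let $U$ be a product on $M$, and let $\psi$ be a grading such that the product $U_{[0]}$ is finite. Assume that $t\mapsto U(xt^\psi)$ is rational of degree at most $d$ for every $x\in\Omega$. Then $U$ is finite. In particular, a product which is a polynomial is finite.
\end{lemma}
\begin{proof}
The rational function $U(xt^\psi)$ has no zero or pole in $\D$. So $|(\log U)_{[n]}|\le2d/n$ on $\Omega$ for $n\ge1$. Since $U_{[0]}$ is finite, Parseval's identity gives $\sum|\ell_\gamma|^2<\infty$.

If $\gamma$ is the first point on its ray with $e_\gamma\ne0$, then $|\ell_\gamma|\ge1$ by (\ref{mobius}). Hence only finitely many rays carry non-zero exponents. Let $\delta\in L$ be the primitive vector of such a ray, and put $g=\prod_k(1-t^k)^{e_{k\delta}}$. Then $\log g=\sum_k\ell_{k\delta}t^k$ lies in $H^2$. By Lemma \ref{hankel} the integers $H_n(g)$ vanish for large $n$, so $g$ is rational. By Fatou's lemma on rational power series, $g$ is a quotient of coprime integer polynomials with constant term $1$. They have no zeros in $\D$, so all their zeros are roots of unity by Kronecker's theorem. Thus $g$ is a finite product.

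For the last assertion take $\psi$ to be a weight.
\end{proof}

\begin{lemma}\label{integrable}
Consider an identity on $M$ with $\int_\T\log(1-|W|^2)>-\infty$. Let $\psi$ be a grading such that $U_{[0]}$ and $V_{[0]}$ are finite products, and such that each $U_{[n]}$ is a polynomial times a finite product. Then $U$ and $V$ are finite.
\end{lemma}
\begin{proof}
For almost every $\chi\in\T$, the function $Q(\chi e^{i\theta\psi})$ is the boundary value of a holomorphic map $Q_\chi(t)=\sum Q_{[n]}(\chi)t^n$ from $\D$ to $\D$. On $\Omega$, the relation $f=\Phi(Q)$ expresses $f_{[n]}$ as a polynomial in $Q_{[1]},\dots,Q_{[n]}$ and the $\Phi^{(j)}(Q_{[0]})$. We evaluate this at $\chi\rho^\varphi$, and let $\rho\to1$ along a sequence for which all layers converge almost everywhere. It follows that $f_\chi=\Phi\circ Q_\chi$ has Taylor coefficients $f_{[n]}(\chi)$.

By (\ref{upper}) with $j=1$, the function $-C\log(1-|z|^2)-\log(1+|\Phi(z)|^2)$ has non-negative Laplacian for a suitable $C$. We compose it with $Q_\chi$ and use the sub-mean value inequality. The circular means of $-\log(1-|Q_\chi|^2)=\sum_k|Q_\chi|^{2k}/k$ are at most its boundary mean. So the circular means of $\log^+|f_\chi|$ are at most
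$$
\tau(\chi)=\log(1+|f_{[0]}(\chi)|^2)-C\int\log\bigl(1-|W(\chi e^{i\theta\psi})|^2\bigr)\,d\theta .
$$
This function is integrable on $\T$. Lemma \ref{hankel} and Fatou's lemma for integrals now give
$$
\frac1n\int_\T\log|H_n(f_\chi)|\,d\chi\longrightarrow-\infty .
$$
On the other hand, $\det(f_{[i+j-1]})$ is $c^n$ times an integer polynomial times a finite product. A non-zero integer polynomial has Mahler measure at least $1$, and a finite product has Mahler measure $1$. Hence this determinant vanishes identically for all large $n$. Therefore $f(xt^\psi)$, $U(xt^\psi)$ and $V(xt^\psi)$ are rational in $t$, of degree bounded independently of $x\in\Omega$. We conclude by Lemma \ref{rational}.
\end{proof}

\section{Limits of identities}\label{limits}

In this section we consider a family $cq^{a_\nu}U_\nu+c'V_\nu=1$, $\nu\in I$, of non-trivial identities with the same type and the same $c$, together with an ultrafilter on $I$. Limits in $\nu$ and the words ``almost all $\nu$'' refer to this ultrafilter.

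Let $\Gamma$ be the ordered group of families of integers $\gamma=(\gamma_\nu)$, modulo equality for almost all $\nu$. Put $\alpha=(a_\nu)\in\Gamma$. If $L\subset\Gamma$ is a finitely generated subgroup, then representatives of a basis define homomorphisms $\varphi_\nu:L\to\Z$ with $\gamma=(\varphi_\nu(\gamma))$ for $\gamma\in L$. On a monoid $M\subset\Gamma_{\ge0}$, almost all $\varphi_\nu$ are weights. We write $A^\nu$ for the specialization of $A\in\C[[M]]$ by $\varphi_\nu$. Statements which involve $\nu$ are meant for almost all $\nu$. Our aim is the following result.

\begin{proposition}\label{key}
There is an identity $cx^\alpha U+c'V=1$ on a monoid $M\subset\Gamma_{\ge0}$, generated by $\alpha$ and $\supp U$, such that $U_\nu=U^\nu$ for almost all $\nu$.
\end{proposition}

\subsection{Shadows}
Let $F_\nu$ be uniformly bounded holomorphic functions on $\D$. Their \emph{shadow} is the formal sum $\sum_{\gamma\in\Gamma}s_\gamma x^\gamma$, where $s_\gamma$ is the limit of the coefficient of $q^{\gamma_\nu}$ in $F_\nu$. Taking shadows is linear and commutes with multiplication by monomials.

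\begin{lemma}\label{shadow}
{\rm(a)} If $|F_\nu|\le1$, then the shadow is contractive.

{\rm(b)} If $E$ is a holomorphic series on a monoid in $\Gamma_{\ge0}$ and extends continuously to $\Omega\cup\T$, then the shadow of $(E^\nu)$ is $E$.
\end{lemma}
\begin{proof}
Let $Y$ be a continuous function on the dual of a finitely generated subgroup of $\Gamma$. Then $\lim_\nu\int_{|\zeta|=1}Y(\zeta^{\varphi_\nu})=\int Y$, since this holds for characters. Taking $Y=x^{-\gamma}E$ gives (b). Taking the modulus of a trigonometric polynomial $\sum y_\gamma x^\gamma$ gives $|\sum s_\gamma\bar y_\gamma|\le\|\sum y_\gamma x^\gamma\|_1$, and (a) follows by duality.
\end{proof}

\subsection{Using Szeg\H{o}'s theorem}
We need the following case of the theorem of Helson and Lowdenslager \cite{HL}, see \cite[Theorem 8.3.1]{Ru}. Let $L$ be an ordered group, and let $w\ge0$ be an integrable function on its dual with $\int\log w=-\infty$. Then $\int|R|^2w$ can be made arbitrarily small by a trigonometric polynomial of the form $R=1+\sum_{\gamma>0}r_\gamma x^\gamma$.

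\begin{lemma}\label{szego}
Let $cx^\alpha U+c'V=1$ be an identity on a monoid $M\subset\Gamma_{\ge0}$ with group $L$. Assume that the restriction to $L$ of the shadow of $(W_\nu)$ is $W$. Assume also that $U_\nu\ne U^\nu$, and that $N'=(\ord(U_\nu-U^\nu))$ exceeds every element of $L$. Then $\int_\T\log(1-|W|^2)>-\infty$.
\end{lemma}
\begin{proof}
Suppose not, and put $\varepsilon=|\kappa|^2/4$. Choose $R$ as above with $\|R\|_2^2-\|RW\|_2^2<\varepsilon$. There is a finite set $\Sigma\subset L$ on which the squared moduli of the coefficients of $RW$ have sum greater than $\|R\|_2^2-\varepsilon$.

By the first assumption, the same inequality holds for the coefficients of $R^\nu W_\nu$ on $\varphi_\nu(\Sigma)$. It holds for $R^\nu W^\nu$ too, because $W^\nu\equiv W_\nu\bmod q^{N'_\nu}$. Both functions have $H^2$-norm at most $\|R^\nu\|_2=\|R\|_2$. Since $N'\notin\Sigma$, their coefficients at $q^{N'_\nu}$ both have modulus less than $|\kappa|/2$. But the difference of these coefficients is the leading coefficient of $\Theta(q^{a_\nu},U_\nu)-\Theta(q^{a_\nu},U^\nu)$, which is $\kappa$ times a non-zero integer. This is a contradiction.
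\end{proof}

\subsection{Stages}
The exponents of the factors of $U_\nu$ may lie on several scales of different orders of magnitude, and we build $U$ one scale at a time. A \emph{stage} consists of a finite product $U_0$ on a monoid $M_0\subset\Gamma_{\ge0}$ and an element $N\in\Gamma$ which exceeds every element of $M_0$, subject to one of the following conditions.
\begin{itemize}
\item \emph{Early stage.} The type is I, the monoid $M_0$ is generated by $\supp U_0$, and $N_\nu=\min\{a_\nu,\ord(U_\nu-U_0^\nu)\}$.
\item \emph{Late stage.} The monoid $M_0$ is generated by $\alpha$ and $\supp U_0$, the series $V_0=(1-cx^\alpha U_0)/c'$ is a finite product, and $N_\nu=\ord(U_\nu-U_0^\nu)<\infty$.
\end{itemize}
Taking $M_0=\{0\}$ and $U_0=1$ gives an early stage in type I and a late stage in type II.

From now on we fix a stage. Let $P$ be the product of the binomials which occur in $U_0$ or, at a late stage, in $V_0$. For $\gamma\in\Gamma$ put $\deg\gamma=\lim\gamma_\nu/N_\nu$, and let $\Gamma'$ be the subgroup of elements of finite degree. The degree vanishes on $M_0$. If $\deg\alpha=\infty$, which can happen only at an early stage, then $x^\alpha$ is to be read as $0$ in series over $\Gamma'$.

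\subsection{Construction of $U$}

\begin{lemma}\label{sparse}
For each $k\ge1$ there are an integer $C_k\ge 0$ and an integer polynomial $A_k$, supported in the interval $[0,kN)$ of $\Gamma$, such that
$$
(P^\nu)^{C_k}U_\nu\equiv A_k^\nu\bmod q^{kN_\nu}.
$$
\end{lemma}
\begin{proof}
At an early stage we have $N\le\alpha$. So $cU_\nu$ is congruent modulo $q^{kN_\nu}$ to the sum of the first $k$ terms in (\ref{UW}), which is bounded on $\D$ independently of $\nu$.

At a late stage we have $Q_\nu\equiv Q_0^\nu\bmod q^{N_\nu}$, and Taylor's formula gives
$$
cq^{a_\nu}U_\nu\equiv\sum_{j=0}^k\frac{\Phi^{(j)}(Q_0^\nu)}{j!}\,(Q_\nu-Q_0^\nu)^j\bmod q^{(k+1)N_\nu}.
$$
Here $a_\nu<N_\nu$ and $|Q_\nu-Q_0^\nu|\le2$. By (\ref{upper}) and Lemma \ref{tame}(a), the right-hand side becomes bounded on $\D$, independently of $\nu$, after multiplication by a fixed power of $P^\nu$.

In both cases Parseval's identity bounds the sum of the squares of the coefficients of $(P^\nu)^{C_k}U_\nu$ below $kN_\nu$. These coefficients are integers. So the number of non-zero ones, and their successive values, are the same for almost all $\nu$. Their positions define the exponents of $A_k$.
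\end{proof}

For $l\ge k$ the lemma gives $P^{C_l}A_k\equiv P^{C_k}A_l\bmod x^{kN}$. Hence there is a unique Hahn series $U$ over $\Gamma'$, with integer coefficients, such that
\begin{equation}\label{defU}
P^{C_k}U\equiv A_k\bmod x^{kN}\qquad\text{for all }k.
\end{equation}
By the definition of $N$ we have $U\equiv U_0\bmod x^N$, and $N\in\supp U$ unless $N=\alpha$. The series $V=(1-cx^\alpha U)/c'$ has integer coefficients as well: in type II the congruence (\ref{cong}) passes from the $U_\nu$ to $U$. As usual we put $W=\Theta(x^\alpha,U)$.

\subsection{Boundedness of $W$}

\begin{lemma}\label{bounded}
The series $W^{1/m}$ is the restriction to $\Gamma'$ of the shadow of $(W_\nu^{1/m})$. In particular it is contractive.
\end{lemma}
\begin{proof}
By Lemma \ref{lift} the functions $W_\nu^{1/m}$ are holomorphic and bounded by $1$. Let $Z$ be their shadow. Write $U=U_0(1+h)$ and $U_\nu=U_0^\nu(1+h_\nu)$.

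At a late stage, $W^{1/m}$ is a power series in $h$ with tame coefficients, by Lemma \ref{tame}(b). At an early stage it is a power series in $h$ and $x^\alpha$. Its coefficients are then constant multiples of the series $U_0^{i+1/m}$, $i\ge0$, because $\Theta(w,u)/u$ is a power series in $wu$; so they are tame too. In both cases $W_\nu^{1/m}$ is given by the same expansion, with specialized coefficients and with $h_\nu$, $q^{a_\nu}$ in place of $h$, $x^\alpha$.

Fix $k$. The variables of the expansion vanish modulo $x^N$, so only finitely many of its terms matter modulo $x^{kN}$. By Lemma \ref{sparse} and (\ref{defU}), we obtain an integer $C$ and a finite sum $Y=\sum x^\gamma E_\gamma$, with each $E_\gamma\in\C[[M_0]]$ as in Lemma \ref{shadow}(b), such that
$$
P^CW^{1/m}\equiv Y\bmod x^{kN},\qquad (P^\nu)^CW_\nu^{1/m}\equiv Y^\nu\bmod q^{kN_\nu}.
$$
Taking shadows gives $P^CZ\equiv Y\bmod x^{kN}$. Let $d<k$ be a real number, and denote by a subscript $d$ the sum of the terms of degree $d$. Since $P$ has degree $0$, we get
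$$
P^CZ_d=Y_d=P^C(W^{1/m})_d .
$$

We cannot cancel $P^C$ formally, since $Z_d$ is only known to be the Fourier series of an $L^2$-function. Choose a weight $\varphi$ on $M_0$, and put $P_\rho(x)=P(x\rho^\varphi)$ for $0<\rho<1$. On the torus, $P/P_\rho$ is bounded independently of $\rho$ and tends to $1$ almost everywhere. Hence $Y_d/P_\rho^C\to Z_d$ in $L^2$ as $\rho\to1$. Each Fourier coefficient of $Y_d/P_\rho^C$ is a polynomial in $\rho$, whose value at $1$ is the corresponding coefficient of the Hahn series $Y_d/P^C$. Thus $Z_d=(W^{1/m})_d$. As $k$ is arbitrary, the first assertion follows, and the second follows from Lemma \ref{shadow}(a).
\end{proof}

\subsection{Passing to the next stage}\label{next}
Let $M$ be generated by $\supp U$ and, if $\deg\alpha<\infty$, by $\alpha$. By Lemmas \ref{bounded} and \ref{gen}, it is a monoid with at most $1+|\kappa|^{-2}$ indecomposable elements. Its elements below $N$ are exactly those of $M_0$, and $N\in M$. So $M$ has more indecomposable elements than $M_0$.

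For each $k$ the ideal $\{\gamma\in M:\gamma\ge kN\}$ of $M$ is finitely generated, by Dickson's lemma. Hence, for almost all $\nu$,
\begin{equation}\label{dickson}
\varphi_\nu(\gamma)\ge kN_\nu\qquad\text{for all }\gamma\in M\text{ with }\gamma\ge kN.
\end{equation}
Together with Lemma \ref{sparse} and (\ref{defU}) this gives, for every $k$,
\begin{equation}\label{agree}
U_\nu\equiv U^\nu\bmod q^{kN_\nu}.
\end{equation}
In type I all the series $W^{1/m}\in\C[[M]]$ are holomorphic, so $W$ has no zero on $\Omega$. We now distinguish two cases.

Assume that $\deg\alpha=\infty$. Then $W=\kappa U$, so $U$ is a product. Its coefficients are square-summable integers, so it is a polynomial, and it is finite by Lemma \ref{rational}. By (\ref{agree}), the pair $(M,U)$ defines a new early stage.

Assume that $\deg\alpha<\infty$. By Lemma \ref{lift}, $cx^\alpha U+c'V=1$ is an identity on $M$. If $U_\nu=U^\nu$ for almost all $\nu$, then Proposition \ref{key} holds. Otherwise Lemma \ref{szego} applies, by Lemma \ref{bounded} and (\ref{agree}), and $\log(1-|W|^2)$ is integrable. The degree is a real linear form which vanishes on $M_0$ and is at least $1$ on the other generators of $M$. By rational approximation there is a grading $\psi$ which vanishes exactly on $M_0$. For this grading $U_{[0]}=U_0$, while $V_{[0]}$ is $1$ at an early stage and $V_0$ at a late stage. The degree is bounded on each layer, so by (\ref{defU}) each $U_{[n]}$ is a polynomial divided by a power of $P$. By Lemma \ref{integrable} the products $U$ and $V$ are finite. Thus $(M,U)$ defines a new late stage.

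The number of indecomposable elements increases from one stage to the next and is bounded. So the process stops, and Proposition \ref{key} is proved.

\subsection{Final results}
To prove Theorem \ref{main1} we may fix the type and $c$, by Lemma \ref{constants}. Let $I$ be the set of all non-trivial identities (\ref{one}) with these data. To each identity (\ref{many}) attach the set of its specializations in $I$. If no finite number of these sets covers $I$, then some ultrafilter on $I$ contains all their complements. This contradicts Proposition \ref{key}. The same argument applies if in type I we admit only monoids with at most $256$ generators, because the monoid in Proposition \ref{key} has this property by Lemma \ref{gen}. Theorem \ref{main1} follows.

Suppose that the conclusion of Theorem \ref{main2} fails for an identity (\ref{one}). Then there is a sequence of identities with the same $c$ and $a$ such that $U_\nu\ne U$ and $\ord(U_\nu-U)\to\infty$. Take a non-principal ultrafilter on the set of indices, and let $M=\Z_{\ge0}\subset\Gamma$ consist of constant families. Lemma \ref{szego} shows that $\log(1-|W|^2)$ is integrable. Lemma \ref{integrable}, with $\psi$ the identity map, shows that $U$ and $V$ are finite. This proves Theorem \ref{main2}.

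\section{The case of shiftless identities}

Assume (\ref{shiftless}). The least element of the symmetric difference of $S$ and $T$ must be $a$, and $c=p(S,a)-p(T,a)=\pm1$. So we have an identity $cq^aU+V=1$ with
$$
U=\prod_{n\in S}(1-q^n),\qquad U/V=\prod_{n\in T}(1-q^n).
$$
We call an identity of type I on $M$ \emph{shiftless} if $c=\pm1$, all exponents of $U$ and $U/V$ are $0$ or $1$, and $M$ is generated by $\alpha$ and $\supp U$. We will show that such an identity cannot contain a free parameter.

\begin{lemma}\label{nofinite}
In an identity of type I, the products $U$ and $U/V$ are not both polynomials.
\end{lemma}
\begin{proof}
Otherwise $V=1-cx^\alpha U$ and $1/V=1+cx^\alpha U/V$ would be polynomials. This forces $V=1$, which is absurd.
\end{proof}

\begin{lemma}\label{layers}
Consider an identity of type I on $M$ and a grading $\psi$ with $\psi(\alpha)>0$. For each $n\ge0$, only finitely many binomials $1-x^\gamma$ with $\psi(\gamma)=n$ occur in $U$ or $V$.
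\end{lemma}
\begin{proof}
Only finitely many terms of (\ref{UW}) contribute to a given layer of $U$. So each layer has square-summable integer coefficients, and is a polynomial. By Lemma \ref{rational} the product $U_{[0]}$ is finite, and clearly $V_{[0]}=1$. The series $\log V$ and $\log W-\log U$ are power series in $f$, and $f_{[0]}=0$; so their layers are polynomials too.

For $x\in\Omega$ the function $t\mapsto\log W(xt^\psi)$ has non-positive real part on $\D$. Carath\'eodory's inequality gives
$$
|(\log W)_{[n]}|\le2\bigl|\log|\kappa U_{[0]}|\bigr|\qquad\text{on }\Omega,\quad n\ge1.
$$
The right-hand side has bounded $L^2$-norm on the tori $\T\rho^\varphi$. Hence each layer of $\log U$ has square-summable coefficients. When $\psi(\gamma)=n\ge1$, only divisors $k$ of $n$ occur in (\ref{mobius}). So the exponents of $U$ and $V$ with $\psi(\gamma)=n$ are square-summable integers.
\end{proof}

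\begin{proposition}\label{rankone}
If there is a shiftless identity on $M$, then the group $L$ has rank $1$.
\end{proposition}
\begin{proof}
Suppose that the rank is at least $2$. The set $\supp f$ generates $L$. If $\gamma$ is indecomposable in the submonoid generated by $\supp f$, then the coefficient of $x^\gamma$ in the contractive series $Q=\Lambda(f)$ has modulus at least $1/16$. So there are finitely many such $\gamma$, and $\supp f$ spans a pointed rational polyhedral cone. A facet of this cone gives a non-zero homomorphism $\omega:L\to\Z$ whose minimum on $\supp f$ is $0$.

Consider all shiftless identities, on monoids with group $L$, which have the same formal sum $f$. For each of them $\alpha\in\supp f$, so $\omega(\alpha)\ge0$. We choose one with $\omega(\alpha)$ minimal, and claim that $\omega\ge0$ on $M$.

If not, then $\omega$ is negative on an extreme ray of the cone spanned by $M$. This ray does not contain $\alpha$, so it contains a non-zero element of $\supp U$. Let $\psi$ be a grading which vanishes exactly on the ray. By Lemma \ref{layers} we have $U_{[0]}=\prod_{i=1}^s(1-x^{\gamma_i})$, where $s\ge1$ and $\omega(\gamma_i)<0$. Let $\tilde U$ be obtained from $U$ by replacing each of these factors by $1-x^{-\gamma_i}$. Then
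$$
f=\tilde cx^{\tilde\alpha}\tilde U,\qquad \tilde c=(-1)^sc,\qquad\tilde\alpha=\alpha+\gamma_1+\dots+\gamma_s .
$$
Order $L$ lexicographically, first by $\psi$, then by $\omega$, and then in any way compatible with addition. Since all layers are finite, $\tilde U$ is a Hahn series with constant term $1$, and the formal sum $\Lambda(f)$ is the same for the new order. So $x^{-\tilde\alpha}\Lambda(f)$ is contractive. By Lemma \ref{gen}, applied with the constant $\tilde c$, the element $\tilde\alpha$ and the set $\supp\tilde U$ generate a monoid $\tilde M$, whose group is $L$.

The series $\tilde U$, $V$ and $\tilde U/V$ lie in $\Z[[\tilde M]]$. By uniqueness, their product expansions are those of $U$, $V$ and $U/V$, with $-\gamma_i$ in place of $\gamma_i$. The exponents are bounded, so these series are products on $\tilde M$. We obtain a shiftless identity with the same $f$ and with $\omega(\tilde\alpha)<\omega(\alpha)$. This proves the claim.

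Thus $\omega$ is a grading. Since $\supp f\subset\alpha+M$, we have $\omega(\alpha)=0$. Fix a weight $\varphi$. The specializations by the weights $\varphi+k\omega$, $k\ge1$, all have $a=\varphi(\alpha)$. As $k\to\infty$ they converge coefficientwise to the specialization by $\varphi$ of the identity $cx^\alpha U_{[0]}+V_{[0]}=1$, where the layers now refer to $\omega$. None of them equals the limit, because $U$ has a factor with $\omega(\gamma)>0$ and has no negative exponent. By Theorem \ref{main2}, the limit is an identity between finite products. In it the products $U$ and $U/V$ have non-negative exponents, so they are polynomials. This contradicts Lemma \ref{nofinite}.
\end{proof}

We can now prove Theorem \ref{main3}. Suppose that there is an infinite set $I$ of triples $(S,T,a)$ as in the theorem. We may assume that they have the same $c$. Choose a non-principal ultrafilter on $I$, and carry out the construction of Section \ref{limits}.

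No late stage occurs. Indeed, at a late stage the finitely many binomials of $U_0$ and $U_0/V_0$ specialize to distinct binomials of degree less than $N_\nu$. Below $N_\nu$, the exponents of $U_0^\nu$ and $U_0^\nu/V_0^\nu$ are those of $U_\nu$ and $U_\nu/V_\nu$. So $U_0$ and $U_0/V_0$ would be polynomials, contrary to Lemma \ref{nofinite}.

Hence the identity of Proposition \ref{key} is obtained from an early stage. As in Section \ref{next}, there is a grading $\psi$ of $M$ which vanishes exactly on $M_0$, and now $\psi(\alpha)>0$. For each $k$, this grading is bounded on the elements of $M$ below $kN$. By Lemma \ref{layers}, only finitely many binomials of $U$ and $V$ have $\gamma<kN$. For almost all $\nu$ they specialize to distinct binomials of degree less than $kN_\nu$, and by (\ref{dickson}) all the others have degree at least $kN_\nu$. Since $U^\nu=U_\nu$ and $V^\nu=V_\nu$, all exponents of $U$ and $U/V$ are $0$ or $1$. So the identity on $M$ is shiftless.

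By Proposition \ref{rankone} its group has rank $1$. Therefore almost all members of $I$ arise from a single identity in one variable by substitutions $q\mapsto q^{n_\nu}$. The condition $\gcd(S\cup T)=1$ forces $n_\nu=1$. So almost all members of $I$ coincide, which is impossible for a non-principal ultrafilter. Theorem \ref{main3} is proved.

\end{document}
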